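\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\iv}[1]{{#1}^{-1}}

\begin{document}

\begin{frontmatter}

\title{Retractable groups and lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is retractable if its monoid of non-empty finite subsets admits a homomorphism onto the group that sends each singleton to its element. It is proved that every retractable group is right-orderable and therefore has the unique product property, answering a question of Rhemtulla. The universal group of this monoid is then identified, for an arbitrary group, with the free lattice-ordered group over that group, and it is deduced that the retractable groups are precisely the group retracts of lattice-ordered groups. For acylindrically hyperbolic groups, a bijection is also obtained between retractions and two-sided orders.
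\end{abstract}

\end{frontmatter}


\section{Introduction}\label{s:intro}

This paper has two main aims. The first is to answer a question of Rhemtulla by showing that every retractable group has the unique product property, and is in fact right-orderable. The second is to determine these groups completely: they are the group retracts of lattice-ordered groups ($\ell$-groups). Both results are obtained by showing that the multiplication of finite subsets of a group, taken on its own, already determines the free $\ell$-group over that group.

Recall that the non-empty finite subsets of a group $G$ with neutral element $e$ form a monoid $\PP(G)$ under the product $AB=\{ab \mid a\in A,\ b\in B\}$, known as the finitary power monoid of $G$ (see~\cite{Tri26} for a survey). A \emph{retraction} of $G$ is a monoid homomorphism $\sigma\colon\PP(G)\to G$ satisfying $\sigma(\{g\})=g$ for all $g\in G$, and $G$ is \emph{retractable} if it has a retraction. These groups were introduced in 1977 by Byrd, Lloyd, Mena, and Teller~\cite{BLMT77} and studied further in, e.g.,~\cite{BLM77,BLMT80}. They are torsion-free, since $gK=K$ for each member $g$ of a finite subgroup $K$. Rhemtulla asked whether they must even be \emph{unique product groups}, that is, whether for all $A,B\in\PP(G)$ some element of $AB$ has just one expression $ab$ with $a\in A$ and $b\in B$. The question appears as Problem~2.10 in the list of Bludov, Glass, Kopytov, and Medvedev~\cite{BGKM09}, and we know of no earlier answer. Torsion-freeness alone does not suffice, by a theorem of Rips and Segev~\cite{RS87}.

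Recall also that an $\ell$-group is a group carrying a lattice order that is preserved by multiplication on both sides; our reference for the standard facts is~\cite{KM94}. The basic example is the group $\Aut(\Omega)$ of order-automorphisms of a chain $\Omega$, acting on the right and ordered pointwise. A total order on a group is a \emph{right order} if it is preserved by multiplication on the right, and an \emph{order} if it is preserved on both sides. A group is right-orderable exactly when it is a subgroup of an $\ell$-group. Every $\ell$-group has the retraction $A\mapsto\bigvee A$, but there are retractable groups with no lattice order~\cite{BLMT77}. The difficulty in Rhemtulla's question is that a general retraction has no apparent connection with an ordering: $\sigma(A)$ need not belong to $A$, and $\sigma(A\cup B)$ need not be determined by $\sigma(A)$ and $\sigma(B)$.

We show that $G$ is right-orderable as soon as some homomorphism from $\PP(G)$ to a left cancellative monoid is injective on singletons (Theorem~\ref{t:ro}). This gives more than the question asks for, as unique product groups need not be right-orderable~\cite{KR16}. We then prove that every homomorphism from $\PP(G)$ to a group factors uniquely through the free $\ell$-group over $G$ (Theorem~\ref{t:universal}). This yields the description of retractable groups stated above, together with a description of all their retractions (Theorem~\ref{t:retracts}), and a presentation of each free $\ell$-group as an abstract group. In the final section we show that a retraction of an acylindrically hyperbolic group always selects the maximum with respect to an order (Theorem~\ref{t:ah}). In particular, such a group is retractable if and only if it is orderable.

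We close this introduction with the nearest earlier work. For abelian groups, the passage from finite subsets to an $\ell$-group by cancellation and formation of fractions goes back to Pr\"ufer~\cite{Pru32}. Fractions are not available in general, and Lorenzen~\cite{Lor50} replaced cancellation in the non-commutative case by a regularity condition that leads to subdirect products of ordered groups; a modern account of both theories is given by Coquand, Lombardi, and Neuwirth~\cite{CLN19}. The implication in Lemma~\ref{l:rule}(c) below was used in the proof theory of $\ell$-groups by Galatos and Metcalfe~\cite{GM16}. Colacito and Metcalfe~\cite[Section~2]{CM19} used the corresponding closure rule to characterize the subsets of a group that extend to right orders, and the maximality argument in Lemma~\ref{l:separate} is adapted from theirs, which is related to work of Conrad~\cite{Con59}. What Section~\ref{s:ro} adds is that this rule is forced by cancellation alone. Lemmas~\ref{l:valuation} and~\ref{l:descent} may be viewed as a non-commutative analogue of extension theorems for valuations on polytopes (see~\cite{Gro78}), and the chain used in Lemma~\ref{l:descent} is of the kind used by Anderson and Edwards~\cite{AE84} to represent distributive lattice-ordered monoids.


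\section{A cancellation condition for right orderability}\label{s:ro}

An \emph{idempotent semiring} is a monoid $S$ with a semilattice operation $\lor$ over which multiplication distributes on both sides; no zero element is assumed. It is partially ordered by setting $x\le y$ if $x\lor y=y$, and multiplication preserves this order. We call $S$ \emph{unit-generated} if each of its elements is the join of a non-empty finite set of invertible elements. Every $\ell$-group is a unit-generated idempotent semiring, and so is $\PP(G)$, with union as join, for every group $G$.

Our first theorem compares homomorphisms that preserve only multiplication with those that also preserve joins.

\begin{Theorem}\label{t:semiring}
Let $x$ and $y$ be elements of a unit-generated idempotent semiring $S$. The following are equivalent:
\begin{itemize}
\item[\rm (1)] $\sigma(x)=\sigma(y)$ for every monoid homomorphism $\sigma$ from $S$ to a left cancellative monoid;
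\item[\rm (2)] $\sigma(x)=\sigma(y)$ for every monoid homomorphism $\sigma$ from $S$ to a group;
\item[\rm (3)] $f(x)=f(y)$ for every semiring homomorphism $f$ from $S$ to an $\ell$-group;
\item[\rm (4)] $f(x)=f(y)$ for every chain $\Omega$ and semiring homomorphism $f\colon S\to\Aut(\Omega)$.
\end{itemize}
\end{Theorem}

\noindent
The proof takes three lemmas. The first of these restores compatibility with joins.

\begin{Lemma}\label{l:congruence}
Let $\sigma$ be a monoid homomorphism from a unit-generated idempotent semiring $S$ to a left cancellative monoid. Then there is a semiring congruence $\equiv$ on $S$ such that $S/{\equiv}$ is left cancellative and $x\equiv y$ implies $\sigma(x)=\sigma(y)$.
\end{Lemma}
\begin{proof}
Let $0$ be a new symbol, with the conventions $0\lor x=x$ and $0x=x0=0$, and define
\[
x\equiv y \quad:\Longleftrightarrow\quad \sigma(c\lor x)=\sigma(c\lor y)\ \text{ for all } c\in S\cup\{0\}.
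\]
This is an equivalence relation compatible with $\lor$, and $x\equiv y$ implies $\sigma(x)=\sigma(y)$. If $x\equiv y$ and $g$ is invertible, then for all $c$,
\[
\sigma(c\lor gx)=\sigma(g)\sigma(\iv{g}c\lor x)=\sigma(g)\sigma(\iv{g}c\lor y)=\sigma(c\lor gy).
\]
So $gx\equiv gy$ and, symmetrically, $xg\equiv yg$. Each $z\in S$ is a finite join of invertible elements, so $zx\equiv zy$ and $xz\equiv yz$. Hence $\equiv$ is a semiring congruence. Finally, if $zx\equiv zy$, then for all $c$,
\[
\sigma(z)\sigma(c\lor x)=\sigma(zc\lor zx)=\sigma(zc\lor zy)=\sigma(z)\sigma(c\lor y),
\]
and cancelling $\sigma(z)$ gives $x\equiv y$.
\end{proof}

\begin{Lemma}\label{l:rule}
In any left cancellative idempotent semiring:
\begin{itemize}
\item[\rm (a)] if $zx\le zy$, then $x\le y$;
\item[\rm (b)] if $g$ is invertible, then $e\le g\lor\iv{g}$;
\item[\rm (c)] if $e\le t\lor a$ and $e\le t\lor b$, then $e\le t\lor ab$.
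\end{itemize}
\end{Lemma}
\begin{proof}
For (a), cancel $z$ in $z(x\lor y)=zy$. For (b), apply (a) to $e\lor g\le(e\lor g)(g\lor\iv{g})$. For (c), the two assumptions give
\[
e\lor a\ \le\ t\lor a\ \le\ t\lor a(t\lor b)\ =\ t\lor at\lor ab\ \le\ (e\lor a)(t\lor ab),
\]
and we apply (a) with $z=e\lor a$.
\end{proof}

\begin{Lemma}\label{l:separate}
Let $x$ and $y$ be distinct elements of a left cancellative unit-generated idempotent semiring $S$. Then $f(x)\neq f(y)$ for some chain $\Omega$ and semiring homomorphism $f\colon S\to\Aut(\Omega)$.
\end{Lemma}
\begin{proof}
Let $G$ be the group of invertible elements of $S$. We may assume that $x\not\le y$, so there is a $g\in G$ with $g\le x$ and $g\not\le y$. Write $y\iv{g}=\bigvee A$ with $A\in\PP(G)$; then $e\not\le\bigvee A$. By Zorn's lemma, $A$ is contained in a set $P\subseteq G$ that is maximal subject to the condition that $e\not\le\bigvee B$ for every non-empty finite $B\subseteq P$.

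Let $Q=G\setminus P$. Then $e\in Q$ and, by Lemma~\ref{l:rule}(b), $Q$ contains $a$ or $\iv{a}$ for each $a\in G$. If $a,b\in Q$, then maximality provides a non-empty finite $B\subseteq P$ with $e\le\bigvee B\lor a$ and $e\le\bigvee B\lor b$. Lemma~\ref{l:rule}(c) gives $e\le\bigvee B\lor ab$, so $ab\in Q$. Hence setting $u\preceq v$ if $v\iv{u}\in Q$ defines a total preorder on $G$ that is invariant under right multiplication. Let $\Omega$ be the associated chain of equivalence classes, and let $\hat{a}\in\Aut(\Omega)$ be induced by right multiplication by $a\in G$.

Suppose that $a\le\bigvee B$, where $a\in G$ and $B\in\PP(G)$. For each $u\in G$, we have $e\le\bigvee_{b\in B}(ub)\iv{(ua)}$, so one of the elements $(ub)\iv{(ua)}$ lies in $Q$; that is, $ua\preceq ub$ for some $b\in B$. Hence $\hat{a}\le\bigvee_{b\in B}\hat{b}$. It follows that
\[
f\Bigl(\bigvee B\Bigr)=\bigvee_{b\in B}\hat{b}\qquad (B\in\PP(G))
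\]
is a well-defined map $f\colon S\to\Aut(\Omega)$, and by distributivity it is a semiring homomorphism. Since $A\subseteq P$, the automorphism $f(y\iv{g})$ moves the class of $e$ strictly down. But $e\le x\iv{g}$, so $f(x\iv{g})$ does not. Hence $f(x)\neq f(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:semiring}]
Each of (1), (2), and (3) clearly implies the next condition. Suppose that (1) fails for a homomorphism $\sigma$. Then $x$ and $y$ have distinct images in the quotient $S/{\equiv}$ of Lemma~\ref{l:congruence}, which is left cancellative and unit-generated. By Lemma~\ref{l:separate}, (4) fails.
\end{proof}

\noindent
Taking a direct product of the maps in Lemma~\ref{l:separate}, we see also that a unit-generated idempotent semiring embeds into an $\ell$-group if and only if it is left cancellative. For $S=\PP(G)$, we obtain the following characterization.

\begin{Theorem}\label{t:ro}
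The following are equivalent for a group $G$:
\begin{itemize}
\item[\rm (1)] $G$ is right-orderable;
\item[\rm (2)] $G$ is a subgroup of a retractable group;
\item[\rm (3)] some monoid homomorphism from $\PP(G)$ to a left cancellative monoid is injective on singletons.
\end{itemize}
\end{Theorem}
\begin{proof}
(1) $\Rightarrow$ (2) holds because $\ell$-groups are retractable, and (2) $\Rightarrow$ (3) follows by restricting a retraction to $\PP(G)$. Assume (3). For each $g\neq e$, Theorem~\ref{t:semiring} provides an $\ell$-group $L_g$ and a semiring homomorphism $\PP(G)\to L_g$ that separates $\{g\}$ from $\{e\}$. Restricting these maps to singletons embeds $G$ into the $\ell$-group $\prod_{g\neq e}L_g$, which proves (1).
\end{proof}

\noindent
This answers Rhemtulla's question.

\begin{Corollary}\label{c:up}
Every retractable group is right-orderable and a unique product group.
\end{Corollary}
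\begin{proof}
The group has a right order by Theorem~\ref{t:ro}, and the usual argument applies. Given $A$ and $B$, let $a$ be the maximum of $A$, and let $ab$ be the maximum of $aB$. If $a'b'=ab$ with $a'\in A$ and $b'\in B$, then $a'b'\le ab'\le ab=a'b'$, so $a'=a$ and $b'=b$.
\end{proof}

\noindent
We can also say exactly which finite sets are identified by cancellation.

\begin{Corollary}\label{c:max}
Let $G$ be right-orderable. Two sets $A,B\in\PP(G)$ are identified by every homomorphism from $\PP(G)$ to a left cancellative monoid if and only if they have the same maximum in every right order of $G$.
\end{Corollary}
\begin{proof}
A right order $\le$ yields a semiring homomorphism $f$ from $\PP(G)$ to the automorphism $\ell$-group of the chain $(G,\le)$ such that $f(A)$ sends $e$ to $\max A$. This proves one direction. Conversely, suppose that some homomorphism to a left cancellative monoid separates $A$ and $B$. By Theorem~\ref{t:semiring}, $G$ acts on a chain containing a point $\omega$ with $\max\omega A\neq\max\omega B$. Fix a right order $\le$ of $G$, and set $g\prec h$ if either $\omega g<\omega h$, or $\omega g=\omega h$ and $g<h$. This defines a right order in which $A$ and $B$ have different maxima.
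\end{proof}

\begin{Example}
If $G$ is abelian, then cancellation identifies $A$ and $B$ just when $XA=XB$ for some $X\in\PP(G)$. This fails in the free group on $x$ and $y$. Let $A=\{x^2,y^3,\iv{x}\iv{y}\}$ and $B=A\cup\{e\}$ (compare~\cite[Example~2]{CM19}). In a right order where $x^2$ and $y^3$ are negative, $\iv{x}\iv{y}$ is positive, so $A$ and $B$ always have the same maximum. If $XA=XB$, then $X\subseteq XA$ and, since $X$ is finite, some non-empty product of members of $A$ equals $e$. Such a product cannot involve $\iv{x}\iv{y}$, which has infinite order in $\langle x,y\mid x^2,y^3\rangle$, and no non-empty product of $x^2$ and $y^3$ equals $e$.
\end{Example}


\section{Power monoids and free $\ell$-groups}\label{s:universal}

For a group $G$, let $L(G)$ denote the \emph{free $\ell$-group over $G$} (see~\cite{Con70}). It comes with a group homomorphism $\eta\colon G\to L(G)$ such that every group homomorphism from $G$ to an $\ell$-group is the composite of $\eta$ and a unique $\ell$-group homomorphism. Each element of $L(G)$ is a finite meet of finite joins of elements of $\eta(G)$. In this section we show that $L(G)$ is the universal group of the monoid $\PP(G)$.

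\begin{Theorem}\label{t:universal}
Let $G$ and $H$ be groups and let $\sigma\colon\PP(G)\to H$ be a monoid homomorphism. Then there is a unique group homomorphism $\rho\colon L(G)\to H$ such that $\sigma(A)=\rho\bigl(\bigvee\eta(A)\bigr)$ for all $A\in\PP(G)$.
\end{Theorem}

Fix $G$, $H$, and $\sigma$, write $L=L(G)$, and let $M\subseteq L$ be the semiring of non-empty finite joins of elements of $\eta(G)$. Every semiring homomorphism from $\PP(G)$ to an $\ell$-group factors through the map $A\mapsto\bigvee\eta(A)$. By Theorem~\ref{t:semiring}, so does $\sigma$. We may therefore regard $\sigma$ as a monoid homomorphism from $M$ to $H$, which we have to extend to $L$. Replacing $G$ by $\eta(G)$ changes neither $L$ nor $M$, so we may also assume that $G\subseteq L$.

For $x\in L$, write $x^+=x\lor e$ and $x^-=\iv{x}\lor e$, so that $x^-=x^+\iv{x}=\iv{x}x^+$. We will use the standard facts that $L$ is a distributive lattice, that $x\land\iv{x}\le e$ and $x^+\land x^-=e$, that two elements with meet $e$ commute, and that
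\begin{equation}\label{e:meet}
x\land y=x\iv{(x\lor y)}y .
\end{equation}
If $m\in M$, then $m^+$ lies in $M$ and commutes with $m$. The value that the extension must take at $m^-$ is therefore
\[
\tau(m)=\sigma(m^+)\iv{\sigma(m)}=\iv{\sigma(m)}\sigma(m^+).
\]
For $a\in M$ and $g\in G$, we have $(a\iv{g})^+=(a\lor g)\iv{g}$, and hence
\begin{equation}\label{e:increment}
\tau(a\iv{g})=\sigma(a\lor g)\iv{\sigma(a)}.
\end{equation}
We begin with four identities, obtained by clearing inverses from equations of $L$ so that $\sigma$ can be applied to them.

\begin{Lemma}\label{l:identities}
Let $a,b,m,n,x\in M$ and $c,g,h\in G$.
\begin{itemize}
\item[\rm (a)] If $n\le m$, then $\tau(m)$ commutes with $\sigma(n^+)$.
\item[\rm (b)] If $g\land h\le a$, then $\sigma(a\lor g)\iv{\sigma(a)}=\sigma(a\lor g\lor h)\iv{\sigma(a\lor h)}$.
\item[\rm (c)] If $g\land h\le a$, then $\tau(a)=\tau(a\lor g)\,\iv{\tau(a\lor g\lor h)}\,\tau(a\lor h)$.
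\item[\rm (d)] $\tau(xb)=\tau\bigl((x\lor c)b\bigr)\,\tau\bigl(x(b\lor\iv{c})\bigr)$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) Since $e\le n^+\le m^+$, we have $n^+\land m^-=e$, so $n^+$ commutes with $m^-$. This gives the equation $m^+n^+m=m\,n^+m^+$ in $M$, to which we apply $\sigma$.

(b) By distributivity, $a=(a\lor h)\land(a\lor g)$. So \eqref{e:meet} yields
\[
(a\lor g)\iv{a}=(a\lor g\lor h)\iv{(a\lor h)}.
\]
The left side is $\iv{m}m^+$ for $m=a\iv{g}$, so $m^+(a\lor h)=m(a\lor g\lor h)$. Applying $\sigma$ gives $\tau(m)=\sigma(a\lor g\lor h)\iv{\sigma(a\lor h)}$, and the claim follows from~\eqref{e:increment}.

(c) Using (b) for both $a$ and $a^+$, let
\begin{align*}
\alpha&=\sigma(a\lor g)\iv{\sigma(a)}=\sigma(a\lor g\lor h)\iv{\sigma(a\lor h)},\\
\beta&=\sigma(a^+\lor g)\iv{\sigma(a^+)}=\sigma(a^+\lor g\lor h)\iv{\sigma(a^+\lor h)}.
\end{align*}
Then $\tau(a\lor g)=\beta\tau(a)\iv{\alpha}$ and $\tau(a\lor g\lor h)=\beta\tau(a\lor h)\iv{\alpha}$, so
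\[
\tau(a\lor g)\iv{\tau(a\lor g\lor h)}=\beta\,\tau(a)\iv{\tau(a\lor h)}\,\iv{\beta}.
\]
By (a), both factors on the left commute with $\sigma((a\lor g)^+)$ and $\sigma(a^+)$, and hence with $\beta$. Conjugating by $\beta$ gives the claim.

(d) Let $w=xb$, $y=(x\lor c)b$, $z=x(b\lor\iv{c})$, and $d=c\iv{x}$. In $L$ we have $y=d^+w$ and $z=w\lor\iv{d}$, so $z^-=w^-\land d^+$. Since $\iv{(d^+)}\le e$,
\[
w^-\iv{(z^-)}=e\lor w^-\iv{(d^+)}=e\lor\iv{w}\iv{(d^+)}=y^- .
\]
Hence $y^+z^+=y\,y^-z^-z=y\,w^-z$. As $b\,w^-x=(bx)^+$, we obtain in $M$,
\[
y^+z^+=(x\lor c)(bx)^+(b\lor\iv{c}).
\]
Moreover, $b\,w^+=(bx)^+b$ implies $\sigma(b)\tau(w)\sigma(x)=\sigma((bx)^+)$. Therefore
\[
\sigma(y)\tau(w)\sigma(z)=\sigma(x\lor c)\,\sigma((bx)^+)\,\sigma(b\lor\iv{c})=\sigma(y^+)\sigma(z^+),
\]
that is, $\tau(w)=\tau(y)\tau(z)$.
\end{proof}

\noindent
The next lemma is the main step. Under its hypotheses $a^-\land b^-=e$, so $a^-$ and $b^-$ commute in $L$. This time the inverses cannot simply be cleared, and we use (c) and (d) to reduce the claim to (a).

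\begin{Lemma}\label{l:commute}
If $p\in G$ and $a,b\in M$ satisfy $p\le a$ and $\iv{p}\le b$, then $\tau(a)$ and $\tau(b)$ commute.
\end{Lemma}
\begin{proof}
Call $A\in\PP(G)$ \emph{good} if $\tau(m)$ commutes with $\tau(b)$ for all $m\in M$ with $\bigvee A\le m$. Finite supersets of good sets are good, and $\{e\}$ is good because $\tau(m)$ is trivial when $e\le m$. Also, by Lemma~\ref{l:identities}(c), if $g\land h\le\bigvee A$ and both $A\cup\{g\}$ and $A\cup\{h\}$ are good, then $A$ is good.

It suffices to show that $\{p\}$ is good, so suppose that it is not. By Zorn's lemma, $p$ belongs to a set $P\subseteq G$ that is maximal subject to having no good subset. Consider the submonoid
\[
Q=\{c\in G\mid cP\subseteq P\}.
\]
For each $c\in G$, at least one of $c$ and $\iv{c}$ lies in $Q$. Otherwise there are $u,v\in P$ with $cu\notin P$ and $\iv{c}v\notin P$. By maximality, there is then a finite $A\subseteq P$ containing $u$ and $v$ such that $A\cup\{cu\}$ and $A\cup\{\iv{c}v\}$ are good. But
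\begin{equation}\label{e:cross}
cu\land\iv{c}v\ \le\ (c\land\iv{c})(u\lor v)\ \le\ u\lor v,
\end{equation}
so $A$ is good, a contradiction. Since $p\in P$ and $e\notin P$, we have $\iv{p}\notin Q$, and hence $p\in Q$.

Write $b=\bigvee B$ with $\iv{p}\in B\in\PP(G)$, and let $B_0=(B\cap Q)\cup\{\iv{p}\}$. Then $B_0p\subseteq Q$, and each member of $B\setminus B_0$ has the form $\iv{c}$ with $c\in Q$. We remove these members one at a time, starting from $x=e$ and using Lemma~\ref{l:identities}(d) in the form
\[
\tau\bigl(x(b'\lor\iv{c})\bigr)=\iv{\tau\bigl((x\lor c)b'\bigr)}\,\tau(xb').
\]
This expresses $\tau(b)$ as a product of elements $\tau(\bigvee CB_0)^{\pm1}$, where $C$ ranges over finite sets with $e\in C\subseteq Q$.

For such a set $C$, let $d=\bigvee CB_0p^2$. The set $CB_0p^2$ contains $p$, so $p^2\land e\le p\le d$. By \eqref{e:increment} and Lemma~\ref{l:identities}(b),
\[
\tau\Bigl(\bigvee CB_0\Bigr)=\sigma(d\lor p^2)\iv{\sigma(d)}=\sigma\bigl((d\lor p^2)^+\bigr)\iv{\sigma(d^+)}.
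\]
Moreover, $CB_0p^2\cup\{p^2\}\subseteq Qp\subseteq P$. Hence there is a non-empty finite $A\subseteq P$ such that $\tau(b)$ is a product of elements $\sigma(n^+)^{\pm1}$ with $n\in M$ and $n\le\bigvee A$. By Lemma~\ref{l:identities}(a), $A$ is good, contradicting the choice of $P$.
\end{proof}

We now extend $\sigma$ from joins to meets of joins. Call a map $\varphi$ from a distributive lattice $D$ to $H$ a \emph{valuation} if
\[
\varphi(x\land y)=\varphi(x)\iv{\varphi(x\lor y)}\varphi(y)\quad\text{for all }x,y\in D.
\]
Suppose that $J\subseteq D$ is closed under joins and that every element of $D$ is a finite meet of members of $J$. If $x$ is a meet of $n$ members of $J$ and $y\in J$, then $x\lor y$ is again a meet of $n$ members of $J$. So an induction on $n$ gives:
\begin{itemize}
\item[$(\ast)$] two valuations on $D$ that agree on $J$ are equal.
\end{itemize}
By \eqref{e:meet}, the same induction shows that $M$ generates $L$ as a group.

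From now on, let $D$ be the free distributive lattice (without bounds) on generators $[g]$ for $g\in G$, and write $[A]=\bigvee_{g\in A}[g]$ for $A\in\PP(G)$. Let $\pi\colon D\to L$ be the surjective lattice homomorphism with $\pi([g])=g$.

\begin{Lemma}\label{l:valuation}
There is a valuation $\varphi$ on $D$ with $\varphi([A])=\sigma(\bigvee A)$ for all $A\in\PP(G)$.
\end{Lemma}
\begin{proof}
It suffices to construct $\varphi$ on the sublattice $D_Z$ generated by $\{[g]\mid g\in Z\}$ for each $Z\in\PP(G)$, since these maps are compatible by $(\ast)$. Let $\mathcal{Z}$ be the family of non-empty subsets of $Z$, listed so that each set precedes its proper supersets, and write $s(A)=\sigma(\bigvee A)$. All products over subfamilies of $\mathcal{Z}$ are taken in the listed order. By downward recursion on $|A|$, define $\delta(A)\in H$ so that
\[
s(A)=\prod_{A\subseteq A'\subseteq Z}\delta(A')\qquad(A\in\mathcal{Z}),
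\]
and put $\Pi(U)=\prod_{A\in U}\delta(A)$ for $U\subseteq\mathcal{Z}$. Suppose that $V\subseteq U$, where $V$ is upward closed in $\mathcal{Z}$. A member of $V$ that precedes a member of $U\setminus V$ is incomparable with it under inclusion. Hence
\begin{equation}\label{e:split}
\Pi(U)=\Pi(U\setminus V)\,\Pi(V),
\end{equation}
provided that $\delta(A)$ and $\delta(B)$ commute for all incomparable $A,B\in U$.

For distinct $g,h\in Z$, let $H(g,h)$ be the subgroup of $H$ generated by the elements $s(A\cup\{h\})\iv{s(A)}$ with $g\in A\in\mathcal{Z}$. By \eqref{e:increment}, each of these generators has the form $\tau(a)$ with $g\iv{h}\le a$. So, by Lemma~\ref{l:commute}, $H(g,h)$ and $H(h,g)$ commute elementwise.

We claim that $\delta(A)\in H(g,h)$ whenever $g\in A$ and $h\in Z\setminus A$. Note that if this holds for incomparable sets $A$ and $B$, then $\delta(A)$ and $\delta(B)$ commute, as we may choose $g\in A\setminus B$ and $h\in B\setminus A$. We prove the claim by downward induction on $|A|$, the case $A=Z$ being vacuous. Let $U$ be the family of proper supersets of $A$, and let $V$ consist of those that contain $h$. By the induction hypothesis, \eqref{e:split} applies and $\Pi(U\setminus V)\in H(g,h)$. Then
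\[
s(A)=\delta(A)\,\Pi(U\setminus V)\,s(A\cup\{h\})
\]
shows that $\delta(A)\in H(g,h)$. This proves the claim, so the proviso for \eqref{e:split} is always met.

For $x\in D_Z$, the family $U(x)=\{A\in\mathcal{Z}\mid x\le[A]\}$ is upward closed, and $U([A])$ consists of the supersets of $A$. We have $U(x\lor y)=U(x)\cap U(y)$ and, since joins of generators are meet-prime in a free distributive lattice, $U(x\land y)=U(x)\cup U(y)$. Define $\varphi(x)=\Pi(U(x))$, so that $\varphi([A])=s(A)$. With $\gamma=\Pi(U(x)\setminus U(y))$, equation \eqref{e:split} gives $\varphi(x\land y)=\gamma\,\varphi(y)$ and $\varphi(x)=\gamma\,\varphi(x\lor y)$. Hence $\varphi$ is a valuation.
\end{proof}

\begin{Lemma}\label{l:descent}
If $x,y\in D$ satisfy $\pi(x)=\pi(y)$, then $\varphi(x)=\varphi(y)$.
\end{Lemma}
\begin{proof}
Write $x\sim y$ if $\varphi(x\lor z)=\varphi(y\lor z)$ for all $z\in D$. Taking $z=x\land y$ shows that $x\sim y$ implies $\varphi(x)=\varphi(y)$. The equivalence relation $\sim$ is clearly compatible with joins. It is compatible with meets because
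\[
\varphi\bigl((x\land w)\lor z\bigr)=\varphi(x\lor z)\,\iv{\varphi(x\lor w\lor z)}\,\varphi(w\lor z).
\]
So $\sim$ is a lattice congruence.

Let $c,u,v\in G$, and put $g=cu$ and $h=\iv{c}v$. We check that
\begin{equation}\label{e:relation}
([g]\land[h])\lor[u]\lor[v]\ \sim\ [u]\lor[v].
\end{equation}
For fixed $w$, the map $z\mapsto\varphi(w\lor z)$ is a valuation, so by $(\ast)$ we need only consider $z=[A]$ with $A\in\PP(G)$. Let $a=u\lor v\lor\bigvee A\in M$. The required equation is then
\[
\sigma(a\lor h)\,\iv{\sigma(a\lor g\lor h)}\,\sigma(a\lor g)=\sigma(a),
\]
and this holds by \eqref{e:cross} and Lemma~\ref{l:identities}(b).

It remains to show that $x\not\sim y$ implies $\pi(x)\neq\pi(y)$. Since $D/{\sim}$ is distributive, there is a lattice homomorphism $\chi\colon D\to\{0,1\}$ that is constant on $\sim$-classes and separates $x$ and $y$. Let $P=\{g\in G\mid\chi([g])=0\}$. By \eqref{e:relation}, $cP\subseteq P$ or $\iv{c}P\subseteq P$ for each $c\in G$. The left translates of $P$ therefore form a chain $\Omega$ under reverse inclusion, on which $G$ acts on the right by $\omega\cdot g=\iv{g}\omega$. This action extends to an $\ell$-group homomorphism $L\to\Aut(\Omega)$. The set $\{\omega\in\Omega\mid e\notin\omega\}$ is upward closed in $\Omega$, so
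\[
\chi'(z)=1\quad:\Longleftrightarrow\quad e\notin P\cdot z
\]
defines a lattice homomorphism $\chi'\colon L\to\{0,1\}$. For $g\in G$, we have $\chi'(g)=\chi([g])$. Hence $\chi=\chi'\pi$, and $\pi(x)\neq\pi(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:universal}]
By Lemmas~\ref{l:valuation} and~\ref{l:descent}, there is a valuation $\rho\colon L\to H$ that agrees with $\sigma$ on $M$. For $m\in M$, the maps $x\mapsto\rho(xm)$ and $x\mapsto\rho(x)\sigma(m)$ are valuations on $L$ that agree on $M$. By $(\ast)$, they are equal. Hence $\rho(xm^{\pm1})=\rho(x)\sigma(m)^{\pm1}$ for all $x\in L$ and $m\in M$. Since $M$ generates $L$ as a group, $\rho$ is a group homomorphism, and it is the only one extending $\sigma$.
\end{proof}

Let us call $G$ a \emph{group retract} of an $\ell$-group $L$ if $G$ is a subgroup of $L$ and some group homomorphism $L\to G$ fixes $G$ pointwise. The homomorphism is not required to respect the lattice order in any way.

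\begin{Theorem}\label{t:retracts}
The retractions of a group $G$ correspond bijectively to the group homomorphisms $\rho\colon L(G)\to G$ with $\rho\eta=\mathrm{id}_G$, via $\sigma(A)=\rho(\bigvee\eta(A))$. In particular, a group is retractable if and only if it is a group retract of an $\ell$-group.
\end{Theorem}
\begin{proof}
The first statement follows from Theorem~\ref{t:universal} with $H=G$, and it exhibits a retractable group $G$ as a group retract of $L(G)$. Conversely, if $G$ is a subgroup of an $\ell$-group $L$ and a group homomorphism $\rho\colon L\to G$ fixes $G$ pointwise, then $A\mapsto\rho(\bigvee A)$ is a retraction.
\end{proof}

\begin{Example}\label{e:z}
The $\ell$-group $L(\Z)$ is $\Z\times\Z$ with the product order, where $\eta(n)=(n,-n)$. The homomorphisms $\rho$ in Theorem~\ref{t:retracts} are the maps $(i,j)\mapsto ki+(k-1)j$ for $k\in\Z$. We recover the fact that the retractions of $\Z$ are the maps
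\[
A\ \mapsto\ k\max A+(1-k)\min A\qquad(k\in\Z).
\]
\end{Example}

\noindent
If $F$ is the free group on a set $X$, then $L(F)$ is the free $\ell$-group on $X$. Theorem~\ref{t:universal} therefore describes its underlying group without reference to the lattice operations.

\begin{Corollary}
The free $\ell$-group on $X$ is presented as a group by generators $x_A$ for $A\in\PP(F)$ and relations $x_Ax_B=x_{AB}$ for $A,B\in\PP(F)$.
\end{Corollary}


\section{Retractions and orders of acylindrically hyperbolic groups}\label{s:ah}

Example~\ref{e:z} shows that even for $\Z$ most retractions do not select a member of each set. We now show that this cannot happen in a large class of non-abelian groups. A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space~\cite{Osi16}. Examples include non-elementary hyperbolic groups, free products of two non-trivial torsion-free groups, and one-relator groups with at least three generators~\cite{MO15}.

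\begin{Theorem}\label{t:ah}
The retractions of an acylindrically hyperbolic group $G$ are precisely the maps $A\mapsto\max_{\le}A$, where $\le$ is an order of $G$.
\end{Theorem}

We write $g^h=\iv{h}gh$ and $A^h=\iv{h}Ah$. For elements $g$ and $x$ of a group, let
\[
\Lambda(g,x)=\{s\mid s\iv{g}\text{ commutes with }x\iv{g}\}.
\]
This is a coset of the centralizer of $x\iv{g}$ containing both $g$ and $x$, so $\Lambda(g,x)=\Lambda(x,g)$. Any $B\in\PP(G)$ commutes with $B\cup\{e\}$. Taking $B=A\iv{g}$, we see that every retraction $\sigma$ of $G$ satisfies
\begin{equation}\label{e:line}
\sigma(A\cup\{g\})\in\Lambda(g,\sigma(A)).
\end{equation}
To control intersections of these cosets, we use the following special case of the main theorem of~\cite{AF22}.

\begin{Theorem}[Andr\'e and Fruchter~\cite{AF22}]\label{t:af}
Let $G$ be a torsion-free acylindrically hyperbolic group. Every $\forall\exists$-sentence in the language of groups with constants from $G$ that holds in $G$ also holds in $G\ast\Z$.
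\end{Theorem}

\begin{Lemma}\label{l:generic}
Let $S$ be a finite subset of a torsion-free acylindrically hyperbolic group $G$. Then there is an $h\in G$ such that for all $k\in\{h,\iv{h}\}$, $u,v,x\in S$, and $b\in S\setminus\{e\}$:
\begin{itemize}
\item[\rm (a)] if $u\neq v$, then $\Lambda(u,v)\cap\Lambda(b^k,x)\subseteq\{x\}$;
\item[\rm (b)] if $x\notin\{e,b\}$, then $\Lambda(b^k,x)\cap\Lambda(x^k,b)=\emptyset$.
\end{itemize}
\end{Lemma}
\begin{proof}
The non-existence of such an $h$ is expressed by a $\forall\exists$-sentence with constants from $S$. By Theorem~\ref{t:af}, it suffices to verify (a) and (b) in $G\ast\langle t\rangle$ for $h=t$, and by symmetry we may take $k=t$. In a free product, the centralizer of a non-trivial element of a conjugate of a factor lies in that conjugate, and any other non-trivial element has an infinite cyclic centralizer~\cite[Section~4.1]{MKS66}. So $\Lambda(u,v)\subseteq G$ for $u\neq v$, and $\Lambda(b^t,e)\subseteq G^t$. Since $G\cap G^t=\{e\}$, this proves (a) for $x=e$.

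Suppose that $x\neq e$, and let $y=b^t$. The cyclically reduced word $x\iv{y}=x\iv{t}\iv{b}t$ is not a proper power, so it generates its own centralizer. Hence $\Lambda(b^t,x)$ consists of the elements
\[
x(\iv{y}x)^n\quad\text{and}\quad y(\iv{x}y)^n\qquad(n\ge0).
\]
These are reduced words in the subgroup $G\ast G^t$, and the only one lying in $G$ is $x$. This proves (a). Their first syllables are $x$ and $b^t$, whereas those of the members of $\Lambda(x^t,b)$ are $b$ and $x^t$. This proves (b).
\end{proof}

\begin{Lemma}\label{l:select}
Let $\sigma$ be a retraction of an acylindrically hyperbolic group $G$, and let $e\in A\in\PP(G)$. Suppose that $\sigma(U)=e$ whenever $e\in U\subsetneq A$. Then $\sigma(A)\in\{e,a\}$ for every $a\in A\setminus\{e\}$.
\end{Lemma}
\begin{proof}
Let $x=\sigma(A)$. Being retractable, $G$ is torsion-free, so we may choose $h$ as in Lemma~\ref{l:generic} for $S=A\cup\{x\}$. We first show that for $k\in\{h,\iv{h}\}$,
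\begin{equation}\label{e:union}
\sigma(U\cup V^k)=\sigma(U)\quad\text{whenever }e\in U\subseteq A\text{ and }e\in V\subsetneq A.
\end{equation}
We use induction on $|U|+|V|$. The case $V=\{e\}$ is trivial, and if $U=\{e\}$, then the left side is $\sigma(V)^k=e$. Otherwise choose $u\in U\setminus\{e\}$ and $v\in V\setminus\{e\}$. By the induction hypothesis,
\[
\sigma\bigl((U\setminus\{u\})\cup V^k\bigr)=e\quad\text{and}\quad\sigma\bigl(U\cup(V\setminus\{v\})^k\bigr)=\sigma(U).
\]
So \eqref{e:line} places $\sigma(U\cup V^k)$ in $\Lambda(u,e)\cap\Lambda(v^k,\sigma(U))$. As $\sigma(U)\in\{e,x\}\subseteq S$, Lemma~\ref{l:generic}(a) gives~\eqref{e:union}.

Now let $a\in A\setminus\{e\}$ and $V=A\setminus\{a\}$. Taking $k=h$ in \eqref{e:union} gives $\sigma(A\cup V^h)=x$. Taking $k=\iv{h}$ and conjugating by $h$ gives $\sigma(A^h\cup V)=x^h$. Hence, by \eqref{e:line},
\[
\sigma(A\cup A^h)\in\Lambda(a^h,x)\cap\Lambda(x^h,a),
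\]
and Lemma~\ref{l:generic}(b) yields $x\in\{e,a\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ah}]
Taking maxima with respect to an order is clearly a retraction. Conversely, let $\sigma$ be a retraction of $G$. By Lemma~\ref{l:select}, $\sigma(\{e,a\})\in\{e,a\}$ for all $a\in G$, and hence $\sigma(\{u,v\})\in\{u,v\}$ for all $u,v\in G$. Write $u\le v$ if $\sigma(\{u,v\})=v$. This relation is reflexive, antisymmetric, total, and invariant under multiplication on both sides.

Suppose that $\le$ is not transitive. After a translation, there are $b,c\in G$ with $e<b$, $b<c$, and $c<e$. Choose $h$ as in Lemma~\ref{l:generic} for $S=\{e,b,c\}$. By invariance under conjugation, there is a $k\in\{h,\iv{h}\}$ such that $y=b^k$ satisfies $e\le y$ and $y\le b$. Let $(u,v)=(b,c)$ if $c\le y$, and $(u,v)=(c,e)$ otherwise. In both cases $u<v$, $v\le y$, and $y\le u$. Three applications of \eqref{e:line} give
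\[
\sigma(\{u,v,y\})\in\Lambda(u,v)\cap\Lambda(y,u)\cap\Lambda(y,v).
\]
By Lemma~\ref{l:generic}(a), this element is equal to both $u$ and $v$, a contradiction. So $\le$ is an order of $G$.

Finally, we show by induction on $|A|$ that $\sigma(A)=\max A$. After a translation we may assume that $\max A=e$. The claim holds by definition if $|A|\le2$. If $|A|\ge3$, then the induction hypothesis allows us to apply Lemma~\ref{l:select} with two different elements $a$, and we obtain $\sigma(A)=e$.
\end{proof}

\begin{Corollary}
An acylindrically hyperbolic group is retractable if and only if it is orderable, and every lattice order making it an $\ell$-group is total.
\end{Corollary}

\noindent
Since retractable groups are torsion-free and free products of orderable groups are orderable~\cite{Vin49}, we also obtain the following.

\begin{Corollary}
A free product of two non-trivial groups is retractable if and only if both factors are orderable.
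\end{Corollary}

Let us end with a remark on one-relator groups, whose retractability was first investigated in~\cite{BLM77}. For presentations with at least three generators, Theorem~\ref{t:ah} shows that retractability is equivalent to orderability. The theorem does not apply to all two-generator one-relator groups, as the Baumslag--Solitar groups considered in~\cite{BLM77} show. Theorem~\ref{t:retracts} still characterizes the retractable ones, but we have not derived from it a criterion that can be read off from the relator.


\begin{thebibliography}{99}

\bibitem{AE84}
M.~Anderson and C.~C. Edwards, A representation theorem for distributive $\ell$-monoids, \emph{Canad. Math. Bull.} 27 (1984), 238--240.

\bibitem{AF22}
S.~Andr\'e and J.~Fruchter, Formal solutions and the first-order theory of acylindrically hyperbolic groups, \emph{J. Lond. Math. Soc. (2)} 105 (2022), 1012--1072.

\bibitem{BGKM09}
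V.~V. Bludov, A.~M.~W. Glass, V.~M. Kopytov, and N.~Ya. Medvedev, Unsolved problems in ordered and orderable groups, arXiv:0906.2621, 2009.

\bibitem{BLM77}
R.~D. Byrd, J.~T. Lloyd, and R.~A. Mena, On the retractability of some one-relator groups, \emph{Pacific J. Math.} 72 (1977), 351--359.

\bibitem{BLMT77}
R.~D. Byrd, J.~T. Lloyd, R.~A. Mena, and J.~R. Teller, Retractable groups, \emph{Acta Math. Acad. Sci. Hungar.} 29 (1977), 219--233.

\bibitem{BLMT80}
R.~D. Byrd, J.~T. Lloyd, R.~A. Mena, and J.~R. Teller, Extensions of group retractions, \emph{Internat. J. Math. Math. Sci.} 3 (1980), 719--730.

\bibitem{CM19}
A.~Colacito and G.~Metcalfe, Ordering groups and validity in lattice-ordered groups, \emph{J. Pure Appl. Algebra} 223 (2019), 5163--5175; arXiv:1809.02574.

\bibitem{Con59}
P.~Conrad, Right-ordered groups, \emph{Michigan Math. J.} 6 (1959), 267--275.

\bibitem{Con70}
P.~Conrad, Free lattice-ordered groups, \emph{J. Algebra} 16 (1970), 191--203.

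\bibitem{CLN19}
T.~Coquand, H.~Lombardi, and S.~Neuwirth, Regular entailment relations, arXiv:1912.09480, 2019.

\bibitem{GM16}
N.~Galatos and G.~Metcalfe, Proof theory for lattice-ordered groups, \emph{Ann. Pure Appl. Logic} 167 (2016), 707--724.

\bibitem{Gro78}
H.~Groemer, On the extension of additive functionals on classes of convex sets, \emph{Pacific J. Math.} 75 (1978), 397--410.

\bibitem{KR16}
S.~Kionke and J.~Raimbault, On geometric aspects of diffuse groups (with an appendix by N.~Dunfield), \emph{Doc. Math.} 21 (2016), 873--915.

\bibitem{KM94}
V.~M. Kopytov and N.~Ya. Medvedev, \emph{The Theory of Lattice-Ordered Groups}, Kluwer, 1994.

\bibitem{Lor50}
P.~Lorenzen, \"Uber halbgeordnete Gruppen, \emph{Math. Z.} 52 (1950), 483--526.

\bibitem{MKS66}
W.~Magnus, A.~Karrass, and D.~Solitar, \emph{Combinatorial Group Theory}, Interscience, 1966.

\bibitem{MO15}
A.~Minasyan and D.~Osin, Acylindrical hyperbolicity of groups acting on trees, \emph{Math. Ann.} 362 (2015), 1055--1105.

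\bibitem{Osi16}
D.~Osin, Acylindrically hyperbolic groups, \emph{Trans. Amer. Math. Soc.} 368 (2016), 851--888.

\bibitem{Pru32}
H.~Pr\"ufer, Untersuchungen \"uber Teilbarkeitseigenschaften in K\"orpern, \emph{J. Reine Angew. Math.} 168 (1932), 1--36.

\bibitem{RS87}
E.~Rips and Y.~Segev, Torsion-free group without unique product property, \emph{J. Algebra} 108 (1987), 116--126.

\bibitem{Tri26}
S.~Tringali, Power monoids and their arithmetic: a survey, arXiv:2602.15754, 2026.

\bibitem{Vin49}
A.~A. Vinogradov, On the free product of ordered groups, \emph{Mat. Sbornik N.S.} 25(67) (1949), 163--168.

\end{thebibliography}

\end{document}
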